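\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\PP{\mathbb P}
\def\EE{\mathbb E}
\def\KK{\mathcal K}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Integrable kernels and model spaces]{Integrable kernels, model spaces and the Gibbs property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe all non-degenerate reproducing kernel subspaces of $L^2(\R,\mu)$ with an integrable kernel, for an arbitrary measure $\mu$: they are weighted model spaces of inner functions. Division by $x-p$ is possible in such a space exactly when the inner function is analytic at the corresponding point, and exactly when the kernel is of trace class near $p$. The determinantal process of every division subspace is quasi-invariant. If the singular set is countable, the process is rigid and its conditional measures are orthogonal polynomial ensembles; the last property, in turn, implies division. Countability is the sharp condition.
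\end{abstract}

\maketitle

\section{Introduction}

Many determinantal point processes on the line, among them the sine, Airy and Bessel processes, are governed by the orthogonal projection onto a subspace $H\subset L^2(\R,\mu)$ whose reproducing kernel is \emph{integrable}:
\begin{equation}\label{integ}
(x-y)K(x,y)=A(x)\overline{B(y)}-B(x)\overline{A(y)} .
\end{equation}
Their quasi-invariance was derived by Bufetov \cite{Buf-QS} from the \emph{division property}:
\begin{equation}\label{div}
f\in H,\quad f(p)=0\quad\Longrightarrow\quad f=(x-p)f_1\ \text{ for some } f_1\in H .
\end{equation}
Bufetov and Romanov \cite{BR} proved that \eqref{div}, assumed at all points, implies \eqref{integ}. For measures without atoms they also showed that ratios of functions from $H$ are meromorphic and that $K$ is locally of trace class. They asked for a description of such spaces by functional parameters. Romanov \cite{Rom} gave one under the additional hypothesis
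\begin{equation}\label{romanov}
\int_I K(x,x)\,d\mu(x)<\infty\quad\text{for every bounded interval } I ;
\end{equation}
in that case $H$ is a de Branges space multiplied by a function. Earlier, Martin \cite{Martin} had described the subspaces of $L^2(\R)$ on which multiplication by $x$ is a regular symmetric operator with deficiency indices $(1,1)$.

We give the description in general. Theorem \ref{model} states that a reproducing kernel is integrable if and only if $H$ is a weighted model space of an inner function $\theta$ having angular derivatives at the points of the phase space. Neither \eqref{div} nor \eqref{romanov} is assumed, and all admissible parameters are listed. Theorem \ref{local} shows that division at one point already gives integrability. It also shows that, for an integrable kernel, division at $p$, analyticity of $\theta$ at the corresponding point, and the trace class property near $p$ are equivalent. The three conclusions of \cite{BR} thus become a characterization (Corollary \ref{descr}). The points where these conditions fail form a closed set $\Sigma$, and \eqref{romanov} is the case $\Sigma=\varnothing$. Corollary \ref{strong} describes the spaces with the strong division property, a problem left open in \cite{BR}.

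We then turn to the processes. Quasi-invariance is proved in \cite{Buf-QS} under regularity assumptions and the growth condition $\int K(x,x)(1+x^2)^{-1}d\mu<\infty$, or its discrete analogue. Rigidity in the sense of Ghosh and Peres \cite{GP} is known under power bounds on $A$ and $B$ \cite{Buf-rigid}, and in particular for a de Branges space $\mathcal H(E)$ embedded in $L^2(|E|^{-2}dx)$ \cite{BS}. For rigid processes with smooth kernels satisfying the growth condition, the conditional measures are orthogonal polynomial ensembles \cite{Buf-cond}; this is the Gibbs property for the logarithmic interaction. One would like all three statements to hold for every division subspace. For quasi-invariance this is so (Theorem \ref{qi}). The other two hold whenever $\Sigma$ is countable (Theorems \ref{rigid} and \ref{gibbs}), and Theorem \ref{gibbs} contains the converse: the Gibbs property implies division. In general they are false. Every uncountable closed set contains the singular set of a non-rigid process, which can even be close in total variation to independent coin tossing (Theorem \ref{example}). Unlike \cite{Buf-QS,Buf-cond}, we do not express the densities as regularized products.

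The description is obtained from the resolvent of a single contraction, division by the Cayley transform of $x$. This is the method of Hitt \cite{Hitt} and Sarason \cite{Sar88} for nearly invariant subspaces of the Hardy class, and it is close to the Krein model used in \cite{Rom}. The parametrization of the measures goes back to de Branges \cite{deBr} and Aleksandrov \cite{Al}. The probabilistic arguments rest on the fact that the projection commutes with every Cayley transform of $x$ up to an operator of rank two.

The following conventions are in force throughout. The measure $\mu$ is a $\sigma$-finite Borel measure on $\R$, possibly with atoms, and $U$ is a Borel set with $\mu(\R\setminus U)=0$. A \emph{reproducing kernel subspace} is a Hilbert space $H\ne\{0\}$ of Borel functions on $U$, with the norm of $L^2(\mu)$, such that $f(y)=\langle f,K_y\rangle$ for some $K_y\in H$ and every $y\in U$. We put $K(x,y)=K_y(x)$ and denote by $P$ the orthogonal projection of $L^2(\mu)$ onto $H$. The space is \emph{non-degenerate} if all $K_y$ are non-zero and no non-zero element of $H$ is supported at one point. The kernel is integrable if \eqref{integ} holds for all $x,y\in U$; for real $A,B$ the case $x=y$ is no restriction. We call $H$ a \emph{division subspace} if \eqref{div} holds for every $p\in U$ with a unique $f_1$. This is the hypothesis of \cite[Theorem 2.1]{BR}. Functions are identified with multiplication operators, $\|\cdot\|_2$ is the Hilbert--Schmidt norm, and
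\begin{equation}\label{cayley}
b(x)=\frac{x-i}{x+i},\qquad 1-b(x)\overline{b(y)}=\frac{-2i(x-y)}{(x+i)(y-i)} .
\end{equation}

For an inner function $\theta$ in the unit disc let $\KK_\theta=H^2\ominus\theta H^2$. Its reproducing kernel is $(1-\theta(z)\overline{\theta(w)})/(1-z\bar w)$. We use the theorems of Carath\'eodory and Ahern--Clark \cite[Chapter VI]{Sar94}. If $\zeta\in\T$ and $(1-|\theta(r\zeta)|^2)/(1-r^2)$ is bounded as $r\to1$, then $\theta$ has a unimodular limit and a finite angular derivative at $\zeta$. At a point with a finite angular derivative, the radial limit $F(\zeta)$ is a bounded functional on $\KK_\theta$ of norm $|\theta'(\zeta)|^{1/2}$, and the formula for the kernel remains valid.

\section{Integrability and model spaces}

\begin{theorem}\label{model}
Let $H$ be a non-degenerate reproducing kernel subspace. Its kernel is integrable if and only if there exist an inner function $\theta$ with $\theta(0)=0$, having a finite angular derivative at every point of $b(U)$, and a zero-free function $g$ on $U$, such that $F\mapsto g\cdot(F\circ b)$ is a unitary map of $\KK_\theta$ onto $H$.

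The functions $\theta$ and $g$ are unique up to unimodular constants, $\theta$ is not constant on $b(U)$, and for some $\omega\in H^\infty$ with $\|\omega\|_\infty\le1$
\begin{equation}\label{clark}
\int\frac{1-|z|^2}{|b(x)-z|^2}\,|g(x)|^2d\mu(x)=\operatorname{Re}\frac{1+\theta(z)\omega(z)}{1-\theta(z)\omega(z)},\qquad |z|<1 .
\end{equation}
Conversely, every triple $\theta,g,\omega$ with these properties, $g$ being Borel, defines a non-degenerate reproducing kernel subspace $g\cdot(\KK_\theta\circ b)$ with an integrable kernel.
\end{theorem}

\begin{remark}
In \eqref{integ} one can take
\begin{equation}\label{AB}
A=\frac{(x+i)\,g\,(1+\theta\circ b)}{2},\qquad B=\frac{(x+i)\,g\,(1-\theta\circ b)}{2i}.
\end{equation}
\end{remark}

For any reproducing kernel subspace put
\[
H_1=\{f\in H: bf\in H\},\qquad N_-=H\ominus H_1,\qquad N_+=H\ominus bH_1 ,
\]
the products being taken pointwise on $U$. The subspace $H_1$ is closed, and multiplication by $b$ is isometric on it.

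\begin{lemma}\label{defect}
The kernel $(x-y)K(x,y)$ on $U\times U$ has rank $\dim N_++\dim N_-$. If one of the spaces $N_\pm$ is trivial, then $K(x,y)=0$ for all $x\neq y$.
\end{lemma}

\begin{proof}
Let $K^\pm$ be the reproducing kernels of $N_\pm$. The kernel $K-K^+$ of $bH_1$ equals $b(x)(K-K^-)(x,y)\overline{b(y)}$, whence
\begin{equation}\label{Kpm}
\bigl(1-b(x)\overline{b(y)}\bigr)K(x,y)=K^+(x,y)-b(x)K^-(x,y)\overline{b(y)} .
\end{equation}
The right-hand side is the Gram matrix of the vectors $K^+_y\oplus\overline{b(y)}K^-_y$ for the non-degenerate form $I\oplus(-I)$ on $N_+\oplus N_-$. These vectors are complete. Indeed, if $f_+\oplus f_-$ is orthogonal to them, then $f_++bf_-=0$, so $f_-\in H_1\cap N_-=\{0\}$. In view of \eqref{cayley}, this gives the rank. Setting $x=y$ in \eqref{Kpm} we get $K^+(x,x)=K^-(x,x)$. So $N_+$ and $N_-$ are trivial simultaneously, and then the right-hand side of \eqref{Kpm} vanishes.
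\end{proof}

\begin{proof}[Proof of Theorem \ref{model}]
If $H=g\cdot(\KK_\theta\circ b)$ isometrically, then
\begin{equation}\label{kernel}
K(x,y)=g(x)\overline{g(y)}\,\frac{1-\theta(b(x))\overline{\theta(b(y))}}{1-b(x)\overline{b(y)}},\quad x\ne y,
\end{equation}
and \eqref{integ} holds with the functions \eqref{AB}. Non-degeneracy and \eqref{kernel} show that $\theta$ is not constant on $b(U)$.

Now let $K$ be integrable. By Lemma \ref{defect} and non-degeneracy, $\dim N_\pm=1$. We use only this equality below. Choose unit vectors $g\in N_+$, $h\in N_-$, and define a contraction on $H$ by
\[
Tf=\bar b\,\bigl(f-\langle f,g\rangle g\bigr).
\]
Then $Tg=0$, $\Ran T^*\perp g$ and $TT^*=I-\langle\cdot,h\rangle h$. If $Tf=\lambda f$ with $|\lambda|=1$, then $f\perp g$ and $\bar bf=\lambda f$, so $f$ is supported at one point at most, and $f=0$. A contraction and its adjoint have the same eigenvectors with unimodular eigenvalues, so $T^*$ has none either.

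For $|z|<1$ put $e_z=(I-\bar zT^*)^{-1}g$ and
\begin{equation}\label{J}
(Jf)(z)=\langle f,e_z\rangle=\langle(I-zT)^{-1}f,g\rangle,\qquad\theta(z)=z\,(Jh)(z).
\end{equation}
Since $e_z=g+\bar zT^*e_z$, we have $\langle e_w,e_z\rangle=1+z\bar w\bigl(\langle e_w,e_z\rangle-\langle e_w,h\rangle\langle h,e_z\rangle\bigr)$, that is,
\begin{equation}\label{gram}
\langle e_w,e_z\rangle=\frac{1-\theta(z)\overline{\theta(w)}}{1-z\bar w}.
\end{equation}
In particular $|\theta|\le1$.

\emph{Boundary values.} Let $x\in U$ and $\zeta=b(x)$. By the definition of $T$, the value of $(I-\zeta T)f$ at $x$ is $\langle f,g\rangle g(x)$. Therefore $(I-\bar\zeta T^*)K_x=\overline{g(x)}\,g$. As $K_x\ne0$, it follows that $g(x)\neq0$. Moreover,
\[
\overline{g(x)}\,e_{r\zeta}=K_x-(1-r)\bar\zeta T^*(I-r\bar\zeta T^*)^{-1}K_x\longrightarrow K_x,\qquad r\to1,
\]
by the mean ergodic theorem, because $\bar\zeta T^*$ has no fixed vectors. Thus
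\[
f(x)=g(x)\lim_{r\to1}(Jf)(r\zeta),\qquad f\in H,
\]
and $\|e_{r\zeta}\|^2=(1-|\theta(r\zeta)|^2)/(1-r^2)$ is bounded. In particular $J$ is injective, so it maps $H$ unitarily onto the space with reproducing kernel \eqref{gram}. To identify this space with $\KK_\theta$ we must show that $\theta$ is inner.

\emph{The measure.} Fix $|z|<1$, let $u=g/(1-z\bar b)\in L^2(\mu)$, and put $G=G(z)=\langle u,g\rangle$. Write $u=u_0+u_1$ with $u_0\in H$, $u_1\perp H$. The vector $Gg+u_1$ is orthogonal to $bH_1$. Hence
\[
\bar b\,(Gg+u_1)=dh+u_2,\qquad u_2\perp H,\qquad |G|^2+\|u_1\|^2=|d|^2+\|u_2\|^2,
\]
where $d=d(z)$ is analytic. Also $\bar b(u_0-Gg)=Tu_0$. The components of the equation $u-z\bar bu=g$ in $H^\perp$ and in $H$ are therefore
\[
u_1=zu_2,\qquad (I-zT)u_0=g+zdh .
\]
The first gives $|d|\le|G|$. The second gives $G=\langle u_0,g\rangle=1+d\,\theta(z)$, since $Jg=1$. In particular $G\neq0$, the function $\omega=d/G$ is bounded by $1$, and $G=1/(1-\theta\omega)$. The left-hand side of \eqref{clark} equals $2\operatorname{Re}G-1$, so \eqref{clark} follows.

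Let $\nu$ be the image of $|g|^2\mu$ under $b$. By \eqref{clark}, the Poisson integral of $\nu$ is at least $(1-|\theta|^2)/4$. By Fatou's theorem, the density of the absolutely continuous part of $\nu$ obeys the same bound almost everywhere on $\T$. Since $\nu$ is carried by $b(U)$, we get $|\theta|=1$ almost everywhere off $b(U)$. On $b(U)$ we already know that $|\theta|=1$. So $\theta$ is inner, and the representation is established.

\emph{Uniqueness.} Multiplication by $z$ maps $\KK_\theta\ominus\C\,\theta/z$ onto $\KK_\theta\ominus\C$, and $\dim N_\pm=1$. So, in any representation of $H$, the spaces $N_+$ and $N_-$ are spanned by the images of $1$ and $\theta/z$, and $T$ corresponds to the backward shift. Thus $g$ and $\theta$ are those constructed above, up to unimodular constants.

\emph{The converse.} By Aleksandrov's theorem \cite{Al}, a measure $\nu$ whose Poisson integral is the right-hand side of \eqref{clark} satisfies $\int|F|^2d\nu=\|F\|^2_{H^2}$ for all $F\in\KK_\theta$ continuous in the closed disc. Such $F$ are dense in $\KK_\theta$, by another theorem of Aleksandrov \cite[Chapter 8]{CMR}. Evaluations at points of $b(U)$ are continuous, so the equality extends to all of $\KK_\theta$. We obtain a reproducing kernel subspace with kernel \eqref{kernel}. It contains $g$, so all $K_y$ are non-zero. A non-zero function in it supported at a point $y$ would be proportional to $K_y$, and by \eqref{kernel} this would make $\theta$ constant on $b(U)$.
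\end{proof}

\section{Division and analytic continuation}

\begin{theorem}\label{local}
Let $H$ be a non-degenerate reproducing kernel subspace. If \eqref{div} holds at one point $p\in U$, then $K$ is integrable. If $K$ is integrable, then for every $p\in\R$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\theta$ extends analytically to a neighbourhood of $b(p)$;
\item[(b)] $\chi_IP\chi_I$ is of trace class for some open interval $I\ni p$;
\item[(c)] $\chi_IP\chi_I$ is compact for some open interval $I\ni p$.
\end{enumerate}
For $p\in U$ they are also equivalent to the division property \eqref{div} at $p$.
\end{theorem}

\begin{proof}
Let $\zeta=b(p)$. We have $H_1=(x+i)\{f\in H:xf\in H\}$ and $(x+i)(b-\zeta)=(1-\zeta)(x-p)$. So for $p\in U$ property \eqref{div} means that
\begin{equation}\label{range}
(b-\zeta)H_1=\{f\in H:f(p)=0\}.
\end{equation}
In any reproducing kernel subspace,
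\begin{equation}\label{transv}
N_\pm\cap(b-\zeta)H_1=\{0\}.
\end{equation}
Indeed, let $\psi=bu-\zeta u$ with $u\in H_1$. Then $\psi\perp u$ if $\psi\in N_-$, and $\psi\perp bu$ if $\psi\in N_+$. As $\|bu\|=\|\zeta u\|$, Pythagoras' theorem gives $\psi=0$ in both cases. Thus \eqref{range} implies $\dim N_\pm\le1$. By Lemma \ref{defect} these dimensions equal $1$, and the proof of Theorem \ref{model} shows that $K$ is integrable.

Now let $K$ be integrable. We show that each condition is equivalent to the invertibility of $I-\zeta T$. This operator is injective and has dense range, and
\begin{equation}\label{range2}
(I-\zeta T)(cg+bu)=cg+(b-\zeta)u,\qquad c\in\C,\ u\in H_1 .
\end{equation}
If it is invertible, then (a) follows from \eqref{J}. Condition (a) implies (b), since $g\in L^2(\mu)$ and
\[
\tr\chi_IP\chi_I=\int_IK(x,x)\,d\mu=\int_I|\theta'(b(x))|\,|g(x)|^2d\mu .
\]
Clearly (b) implies (c). Under (c), the map $u\mapsto\chi_Iu$ is compact on $H$, and $\|u\|\le C\|(b-\zeta)u\|+\|\chi_Iu\|$. Hence $(b-\zeta)H_1$ is closed. By \eqref{range2} the range of $I-\zeta T$ is closed, so this operator is invertible. Finally, for $p\in U$ we have $g(p)\ne0$, so by \eqref{range2} the operator $I-\zeta T$ is onto if and only if \eqref{range} holds.
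\end{proof}

We call the closed set $\Sigma$ of points $p\in\R$ at which (a)--(c) fail the \emph{singular set} of $H$. Since $J(bu)=zJu$ for $u\in H_1$, the proof also gives the following. If $p\notin\Sigma$ and $\zeta=b(p)$, then every $F\in\KK_\theta$ is analytic at $\zeta$, and
\begin{equation}\label{divmodel}
F=F(\zeta)+(z-\zeta)F_1\quad\text{with } F_1,\ zF_1\in\KK_\theta .
\end{equation}

\begin{corollary}\label{descr}
The division subspaces are exactly the spaces $g\cdot(\KK_\theta\circ b)$, where $\theta$ is an inner function with $\theta(0)=0$, analytic at every point of $b(U)$ and not constant on $b(U)$, and $g$ is a zero-free Borel function on $U$ satisfying \eqref{clark} for some $\omega$ in the unit ball of $H^\infty$.
\end{corollary}

\begin{proof}
Uniqueness in \eqref{div} means that no non-zero function in $H$ is supported at one point. In view of Theorems \ref{model} and \ref{local}, it remains to check that $K_p\neq0$ for all $p$ in a division subspace. If $K_p=0$, then \eqref{range} and \eqref{transv} give $N_\pm=\{0\}$. By Lemma \ref{defect} each $K_y$ is then supported at $y$, so $H=\{0\}$, which is excluded.
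\end{proof}

For a division subspace, $\Sigma$ is disjoint from $U$ and contained in its closure, and $P$ is locally of trace class on $\R\setminus\Sigma$. The functions $f/g$, $f\in H$, are meromorphic in $\C\setminus\Sigma$, as elements of a model space. Condition \eqref{romanov} says that $\Sigma=\varnothing$. In that case $\theta\circ b=E^*/E$ for a Hermite--Biehler function $E$, and we recover the representation of \cite{Rom}.

\medskip
\textbf{Example.} Let $\mu$ be the Lebesgue measure, $\omega=0$ and $g=\pi^{-1/2}(x+i)^{-1}$. Blaschke products $\theta$ show that every closed set of measure zero is the singular set of a division subspace. On the other hand, let the zeros $a_n$, $n\ge0$, satisfy $1-|a_n|=2^{-n}$ and accumulate at every point of $\T$. By the Borel--Cantelli lemma $\sum(1-|a_n|^2)|\zeta-a_n|^{-2}<\infty$ almost everywhere, so $\theta$ has a finite angular derivative almost everywhere. This gives an integrable reproducing kernel for which division fails at every point.
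\medskip

The \emph{strong division property} of \cite{BR} requires that $f-f(p)\in(x-p)H$ for all $f\in H$ and $p\in U$.

\begin{corollary}\label{strong}
Let $\mu$ have no atoms. The spaces with the strong division property are exactly the spaces of Corollary \ref{descr} for which $1/g=(x+i)\cdot(s\circ b)$ with some $s\in\KK_{z\theta}$.
\end{corollary}

\begin{proof}
A space with the strong property is a division subspace, and taking $f(p)\neq0$ we see that $1\in H+xH$. Conversely, let $1=f_1+xf_2$ with $f_1,f_2$ in a division subspace $H$. Then $f_0=f_1+pf_2$ satisfies $f_0-1=-(x-p)f_2$. Every $f\in H$ is a multiple of $f_0$ plus a function vanishing at $p$, so the strong property holds. It remains to note that $H+xH=(x+i)(H+bH)$ and $\KK_\theta+z\KK_\theta=\KK_{z\theta}$.
\end{proof}

\section{Division and quasi-invariance}

From now on $\Omega\supset U$ is an open subset of $\R$ on which $P$ is locally of trace class. For a division subspace one can take $\Omega=\R\setminus\Sigma$. A set is called \emph{bounded} if its closure is a compact subset of $\Omega$. For a closed subspace $L$ whose projection $P_L$ is locally of trace class, $\PP_L$ denotes the determinantal process on $\Omega$ governed by $P_L$. We write $\#_B$ for the number of particles in $B$ and $S_\varphi(X)=\sum_{x\in X}\varphi(x)$. For a tuple $\mathbf p$ of distinct points of $U$, $H(\mathbf p)$ is the subspace of functions in $H$ vanishing at these points.

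\begin{theorem}\label{qi}
Let $H$ be a division subspace, $D$ a bounded open set and $n\ge0$. The restriction of $\PP_H$ to the event $\{\#_D=n\}$, viewed as a measure on pairs $(X\cap D,X\setminus D)$, is either zero or equivalent to a product measure whose first factor is $\mu^{\otimes n}$ on the $n$-point subsets of $D$. Consequently, $\PP_H$ is quasi-invariant under every Borel bijection of $\Omega$ that preserves the class of $\mu$ and is the identity outside a bounded set.
\end{theorem}

We use the following known facts. Passing to an equivalent finite measure changes none of the processes, so $\mu$ may be assumed Radon when quoting them.

\begin{enumerate}
\item[(F1)] The reduced Palm measure of $\PP_H$ at $\mathbf p$ is $\PP_{H(\mathbf p)}$. Local trace norm convergence of kernels implies weak convergence of the processes \cite{ST}.
\item[(F2)] For bounded $B$, we have $\PP_L(\#_B=0)>0$ if and only if no non-zero element of $L$ vanishes almost everywhere off $B$. In that case $\chi_{\Omega\setminus B}L$ is closed, its projection is locally of trace class, and it governs $\PP_L$ conditioned on $\#_B=0$ \cite{Buf-inf}.
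\item[(F3)] Let $D$ be bounded and let bounded sets $B_m$ increase to $\Omega\setminus D$. For almost every $X$, the conditional law of $X\cap D$ given $X\setminus D$ is determinantal. Its kernel is the trace norm limit of $\chi_DQ_m\chi_D$, where $Q_m$ projects onto $\chi_{\Omega\setminus B_m}H(X\cap B_m)$ \cite[Lemma 1.11]{BQS}.
\item[(F4)] The tail $\sigma$-algebra of $\PP_H$ is trivial \cite{BQS,OO}.
\end{enumerate}

For a locally trace class projection $Q$ and a bounded Borel function $\varphi$,
\begin{equation}\label{HS}
\|[Q,\varphi]\|_2^2=\iint|\varphi(x)-\varphi(y)|^2|Q(x,y)|^2d\mu(x)\,d\mu(y).
\end{equation}
Hence $\|[Q,\Phi\circ\varphi]\|_2\le\operatorname{Lip}(\Phi)\|[Q,\varphi]\|_2$. If $\varphi$ is real and has bounded support, or is real and $Q$ has finite rank, then $\Var S_\varphi=\frac12\|[Q,\varphi]\|_2^2=\|(I-Q)\varphi Q\|_2^2$.

We also need the following observation. Let $K$ be integrable, let $B$ be a Borel set, and let $Q$ project onto the closure of $\chi_BH(\mathbf p)$. Then
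\begin{equation}\label{rank2}
\rank[Q,b]\le2 .
\end{equation}
Indeed, $H(\mathbf p)\cap H_1$ and $H(\mathbf p)\cap bH_1$ have codimension at most one in $H(\mathbf p)$, and are mapped into $H(\mathbf p)$ by $b$ and $\bar b$ respectively. So $(I-Q)bQ$ and $(I-Q)\bar bQ$ have rank at most one. (For the stability of integrable kernels under conditioning, see also \cite{CG}.)

The next lemma replaces the regularization of multiplicative functionals in \cite{Buf-QS,BQ}. It needs no condition on the diagonal of the kernel.

\begin{lemma}\label{equiv}
Let $P_L$ be locally of trace class, and let $f$ be a bounded real Borel function such that $[P_L,f]$ is Hilbert--Schmidt. Then $\PP_{e^fL}$ is equivalent to $\PP_L$.
\end{lemma}

\begin{proof}
Put $v(L)=\|(I-P_L)fP_L\|_2^2$ and $m=e^{tf}$. Since $P_{mL}=mP_Lm^{-1}P_{mL}$, the projection $P_{mL}$ is locally of trace class, and
\[
(I-P_{mL})fP_{mL}=(I-P_{mL})\,m\,(I-P_L)fP_L\,m^{-1}P_{mL}.
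\]
Thus $v(e^{tf}L)\le e^{4|t|\|f\|_\infty}v(L)$.

Suppose first that $\dim L<\infty$. Then $\PP_L$ has as its density the squared modulus of a determinant, so $\PP_{e^{tf}L}=e^{2tS_f-\Lambda(t)}\PP_L$ with $\Lambda(t)=\log\EE_Le^{2tS_f}$. We have $\Lambda''(t)=4v(e^{tf}L)$. Therefore
\begin{equation}\label{chi2}
\int\Bigl(\frac{d\PP_{e^fL}}{d\PP_L}\Bigr)^2d\PP_L=e^{\Lambda(2)-2\Lambda(1)+\Lambda(0)}\le\exp\bigl(4e^{8\|f\|_\infty}v(L)\bigr).
\end{equation}

In general, by the Weyl--von Neumann theorem \cite[Theorem X.2.1]{Kato}, the compression of $f$ to $L$ is the sum of a Hilbert--Schmidt operator $R$ and an operator diagonal in some orthonormal basis. Let $L_N$ be the span of the first $N$ basis vectors. Then $v(L_N)\le v(L)+\|R\|_2^2$. By \eqref{chi2} there is a constant $M$ such that
\[
\Bigl(\int\Psi\,d\PP_{e^fL_N}\Bigr)^2\le M\int\Psi^2d\PP_{L_N}
\]
for all $N$ and all bounded continuous real $\Psi$. The projections onto $L_N$ and $e^fL_N$ increase to those onto $L$ and $e^fL$, and so converge locally in trace norm. By (F1) the inequality holds for $L$, whence $\PP_{e^fL}\ll\PP_L$. Replacing $(L,f)$ by $(e^fL,-f)$ completes the proof.
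\end{proof}

\begin{proof}[Proof of Theorem \ref{qi}]
We may assume $1\le n\le\dim H$. For a non-negative Borel function $\Psi$, the definition of Palm measures gives
\begin{multline}\label{palm}
\EE_H\bigl[\Psi(X\cap D,X\setminus D);\,\#_D=n\bigr]\\
=\frac1{n!}\int_{D^n}\det[K(p_i,p_j)]\;\EE_{H(\mathbf p)}\bigl[\Psi(\mathbf p,Y);\,\#_D(Y)=0\bigr]\,d\mu^{\otimes n}(\mathbf p).
\end{multline}
The determinant is positive for all distinct $p_j\in U$. Indeed, if $H(p_1,\dots,p_{k-1})$ contains a non-zero function, then finitely many divisions \eqref{divmodel} at $b(p_k)$ turn it into a function of the same subspace that does not vanish at $p_k$. So the evaluations at $p_1,\dots,p_n$ are linearly independent.

Let $\pi_{\mathbf p}=\prod(x-p_j)$ and $\mathcal D=\{f:f,xf,\dots,x^nf\in H\}$. Repeated division gives $H(\mathbf p)=\pi_{\mathbf p}\mathcal D$, and multiplication by $\pi_{\mathbf p}$ is injective on $\mathcal D$ by non-degeneracy. By (F2), $\PP_{H(\mathbf p)}(\#_D=0)$ is positive if and only if no non-zero element of $\mathcal D$ vanishes almost everywhere off $D$. This condition does not depend on $\mathbf p\in D^n$. If it fails, the measure \eqref{palm} is zero.

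If it holds, then $\PP_{H(\mathbf p)}$ conditioned on $\#_D=0$ is $\PP_{L_{\mathbf p}}$, where
\[
L_{\mathbf p}=\chi_{\Omega\setminus D}H(\mathbf p)=(\pi_{\mathbf p}/\pi_{\mathbf q})\,L_{\mathbf q}
\]
for any other such tuple $\mathbf q$. On $\R\setminus D$, the function $\log|\pi_{\mathbf p}/\pi_{\mathbf q}|$ coincides with $f=\Phi\circ b$ for a real Lipschitz function $\Phi$ on $\T$. By \eqref{HS} and \eqref{rank2}, the commutator $[P_{L_{\mathbf q}},f]$ is Hilbert--Schmidt. The sign of $\pi_{\mathbf p}/\pi_{\mathbf q}$ does not affect the process, so all the measures $\PP_{L_{\mathbf p}}$ are equivalent by Lemma \ref{equiv}. The first assertion now follows from \eqref{palm}. For the second, take $D$ containing all points moved by the bijection.
\end{proof}

\section{Rigidity and conditional measures}

A process is \emph{rigid} if, for every bounded Borel set $B$, the number $\#_B$ is almost surely a measurable function of $X\setminus B$.

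\begin{theorem}\label{rigid}
If $\R\setminus\Omega$ is countable and $[P,b]$ has finite rank, then $\PP_H$ is rigid. In particular, this holds for every division subspace with a countable singular set.
\end{theorem}

\begin{proof}
We follow the variance method of \cite{GP}. For $\operatorname{Im}z>0$ let $b_z=(x-z)/(x-\bar z)$. The kernel of $[P,b_z]$ is a constant multiple of $(x-y)K(x,y)(x-\bar z)^{-1}(y-\bar z)^{-1}$, so its rank $r$ does not depend on $z$. Its norm is at most $2$. Hence $\|[P,b_z]\|_2\le2\sqrt r$ for all $z$.

Fix a Lipschitz function $\Phi:\T\to[0,1]$ equal to $1$ near $-1$, with $\Phi(1)=0$. Let $e$ be a point of the countable compact set $Z=(\R\cup\{\infty\})\setminus\Omega$. Put $\varphi_k=\Phi(b_{e+i/k})$ if $e\in\R$, and $\varphi_k=\Phi(-b_{ik})$ if $e=\infty$. Each $\varphi_k$ equals $1$ near $e$, and $\varphi_k\to0$ pointwise on $\Omega$. The commutators $[P,\varphi_k]$ tend to zero strongly and are bounded in the Hilbert--Schmidt norm. So they tend to zero weakly in the Hilbert--Schmidt class.

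Fix a bounded set $B$ and $\varepsilon>0$, and enumerate $Z=\{e_1,e_2,\dots\}$. By Mazur's lemma, convex combinations of the $\varphi_k$ with large $k$ yield functions $0\le\psi_j\le1$, equal to $1$ near $e_j$, with
\[
\|[P,\psi_j]\|_2\le2^{-j}\varepsilon,\qquad\int_B\psi_j(x)K(x,x)\,d\mu\le2^{-j}\varepsilon .
\]
By compactness of $Z$, the function $\varphi=\max(0,1-\psi_1-\dots-\psi_N)$ has bounded support for some $N$. By \eqref{HS}, $\Var S_\varphi\le\varepsilon^2$, and also $\EE S_{(1-\varphi)\chi_B}\le\varepsilon$. Therefore
\[
\EE\bigl|\#_B-\bigl(\EE S_\varphi-S_{\varphi\chi_{\Omega\setminus B}}\bigr)\bigr|\le2\varepsilon .
\]
The expression in parentheses depends only on $X\setminus B$, and $\varepsilon$ is arbitrary.
\end{proof}

An \emph{orthogonal polynomial ensemble} on $D$ is a probability measure on $n$-point subsets of $D$ of the form
\[
C\prod_{i<j}(x_i-x_j)^2\prod_{i=1}^nw(x_i)\,d\mu(x_i),\qquad 0\le w\in L^1(D,\mu).
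\]
We say that $\PP_H$ has the \emph{Gibbs property} if, for every bounded open $D$, the conditional law of $X\cap D$ given $X\setminus D$ is almost surely such an ensemble, with $n$ and $w$ depending on $X\setminus D$.

\begin{theorem}\label{gibbs}
Let $H$ be a reproducing kernel subspace whose projection is locally of trace class on $\Omega$. Assume that all $K_y$ are non-zero and that no non-zero element of $H$ vanishes almost everywhere off one point. The following are equivalent:
\begin{enumerate}
\item[(i)] $\PP_H$ has the Gibbs property;
\item[(ii)] $\PP_H$ is rigid, and $H$ becomes a division subspace after a $\mu$-null set is removed from $U$.
\end{enumerate}
If $\R\setminus\Omega$ is countable, then the Gibbs property, the division property and integrability, the last two up to a null set, are all equivalent.
\end{theorem}

\begin{proof}
(ii)$\Rightarrow$(i). Let $Q$ be the conditional kernel on $D$ from (F3). By \eqref{rank2}, $\rank[Q,b]\le2$. By rigidity, the conditional variance $\tr(Q-Q^2)$ of $\#_D$ vanishes. So $Q$ is the projection onto a space $L\subset L^2(D,\mu)$ of finite dimension $n$, and we may assume $n\geq1$. On $L^2(D,\mu)$ we have
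\[
2\rank\,(I-Q)xQ=\rank[Q,x]=\rank[Q,b]\le2 .
\]
Thus the condition $xf\in L$ is at most one linear condition on $f\in L$. Imposing it $n-1$ times, we find $\phi\neq0$ with $\phi,x\phi,\dots,x^{n-1}\phi\in L$.

If these functions are linearly independent, they span $L$, and the conditional law is the ensemble with weight $|\phi|^2$. Otherwise $\phi$ is supported on at most $n-1$ atoms, and multiplying it by a polynomial we see that $L$ contains the indicator of an atom. This atom is then occupied with conditional probability one. But by Theorem \ref{qi} the conditional law is equivalent to $\mu^{\otimes n}$ on $n$-point sets. So $\mu|_D$ consists of exactly $n$ atoms, all occupied, and the law is again an orthogonal polynomial ensemble.

(i)$\Rightarrow$(ii). Rigidity is immediate, since every bounded set lies in a bounded open set. Let bounded open sets $D_m$ increase to $\Omega$. The correlation functions of the conditional law on $D_m$ are $\det[K^X_m(x_i,x_j)]$, where $K_m^X$ is a weighted Christoffel--Darboux kernel. This kernel is real, symmetric and positive semidefinite, and $(x-y)K^X_m(x,y)$ has rank at most two. For almost every $(x_1,\dots,x_k)$ these correlation functions form, for large $m$, a reverse martingale with mean $\det[K(x_i,x_j)]$. By (F4) they converge to this mean almost surely. By Fubini's theorem we can fix $X$ for which the convergence holds almost everywhere, for every $k$.

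Take a $\mu^{\otimes6}$-typical tuple $(x_1,x_2,x_3,y_1,y_2,y_3)$ and restrict all kernels to the set of its points. The matrices $K_m^X$ are bounded, since their diagonals converge. A subsequence converges to a real symmetric matrix $K'$ with the same principal minors as the Hermitian matrix $K$. We recall the standard proof that then $K(x,y)=u(x)K'(x,y)\overline{u(y)}$ with $|u|=1$. The two matrices have the same diagonal and the same moduli of entries. Consider the graph of non-zero off-diagonal entries. The principal minor on a chordless cycle determines the real part of the product of entries along that cycle. The products for $K$ and $K'$ have equal moduli and the second is real, so they coincide. Splitting along chords extends this to all cycles, which gives $u$.

It follows that $\det[(x_i-y_j)K(x_i,y_j)]_{i,j=1}^3=0$ almost everywhere, that is, $\rank[P,b]\le2$. Let $H_1'$ be the kernel of $(I-P)b$ on $H$. The codimensions of $H_1'$ and $bH_1'$ in $H$ are the ranks of $(I-P)bP$ and $(I-P)\bar bP$, whose sum is $\rank[P,b]$. For $f$ in a countable dense subset of $H_1'$, remove from $U$ the null set on which $bf$ differs from its representative in $H$. By continuity of evaluations, now $H_1=H_1'$. The space remains non-degenerate, so $\dim N_\pm=1$ by Lemma \ref{defect}, and $K$ is integrable. Since $U\subset\Omega$, Theorem \ref{local} shows that $H$ is a division subspace.

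The last assertion follows from Theorems \ref{local} and \ref{rigid}.
\end{proof}

Every uncountable closed subset of $\R$ contains a Cantor set, that is, a non-empty compact perfect nowhere dense set. So Theorem \ref{rigid} and the next theorem give the following criterion for a closed set $E$: \emph{all division subspaces with $\Sigma\subset E$ generate rigid processes if and only if $E$ is countable.} By Theorem \ref{gibbs}, the same is true of the Gibbs property. Below, the distance between probability measures is the supremum of their difference over all events.

\begin{theorem}\label{example}
Let $E\subset\R$ be a Cantor set and $0<\delta<1/2$. There exist a countable set $U\subset\R\setminus E$ and a division subspace $H\subset\ell^2(U)$ with $\Sigma\subset E$ such that $\PP_H$ is within distance $\delta$ of the Bernoulli measure with parameter $1/2$ on $\{0,1\}^U$. In particular, $\PP_H$ is not rigid. Non-rigid examples with $\Sigma\subset E$ also exist with $\mu$ the Lebesgue measure on an open set.
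\end{theorem}

\begin{proof}
We construct finite sets $U_k\subset\R\setminus E$ and $V_k\subset E$, a finite set $A_k\subset\R$ disjoint from both, and a real zero-free function $\phi_k$ on $U_k\cup V_k$. They will be such that the functions $\phi_k/(x-a)$, $a\in A_k$, are linearly independent. Let $L_k\subset\ell^2(U_k\cup V_k)$ be their span and $P_k$ the projection onto it. Since $xL_k\subset L_k+\C\phi_k$, the real antisymmetric matrix $(x-y)P_k(x,y)$ has rank at most two. We start with $U_0=A_0=\varnothing$, a one-point set $V_0$, and $\phi_0=1$.

\emph{The inductive step.} Fix a large $N$. For each $v\in V_k$ choose distinct points $v_1,\dots,v_N\in E$ close to $v$, and then points $u_j\notin E$ much closer to $v_j$. Let $V_{k+1}$ consist of all the $v_j$. Add all the $u_j$ to $U_k$ and all the midpoints $a_j=(u_j+v_j)/2$ to $A_k$ to obtain $U_{k+1}$ and $A_{k+1}$. Put $\phi_{k+1}=\phi_k$ on $U_k$, and $\phi_{k+1}(u_j)=\phi_{k+1}(v_j)=\phi_k(v)/\sqrt{2N}$. Define an isometry $\iota$ from $\ell^2(U_k\cup V_k)$ to $\ell^2(U_{k+1}\cup V_{k+1})$ by
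\[
\iota\delta_u=\delta_u\quad(u\in U_k),\qquad\iota\delta_v=\frac1{\sqrt{2N}}\sum_{j=1}^N(\delta_{u_j}+\delta_{v_j})\quad(v\in V_k).
\]
Let first $u_j\to v_j$ and then $v_j\to v$, keeping the labels of the points. For $a\in A_k$, the vector $\phi_{k+1}/(x-a)$ tends to $\iota(\phi_k/(x-a))$. The vector $(u_j-a_j)\phi_{k+1}/(x-a_j)$ tends to a non-zero multiple of $\delta_{u_j}-\delta_{v_j}$. So we can keep linear independence and make $P_{k+1}$ arbitrarily close to the projection $P'$ onto
\[
L'=\iota L_k\oplus\operatorname{span}\{\delta_{u_j}-\delta_{v_j}\},
\]
where the span is over all the new pairs.

Expand the exterior product of an orthonormal basis of $L'$. The resulting terms have disjoint supports, and we obtain the following description of $\PP_{L'}$. Sample $Y$ from $\PP_{L_k}$ and keep $Y\cap U_k$. Then treat the points $v\in V_k$ independently. If $v\notin Y$, take one point from each pair $\{u_j,v_j\}$ by a fair coin. If $v\in Y$, take both points from one uniformly chosen pair, and toss coins for the other pairs.

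Let $\eta_j$ be the indicator that $u_j$ is taken. If $v\notin Y$, then $(\eta_j)$ is uniform on $\{0,1\}^N$. If $v\in Y$, it has density $\frac2N\sum\eta_j$ with respect to the uniform law, and this density is within $N^{-1/2}$ of $1$ in $L^2$. So, up to distance $|V_k|N^{-1/2}$, the occupation numbers of the new points $u_j$ are fair coins independent of $Y$. Choosing first $N$ and then the points, we arrange that:
\begin{itemize}
\item $\|P_{k+1}-P'\|\le2^{-k}$, and the new points $u_j$ lie within $2^{-k}$ of $E$;
\item the law of $X\cap U_{k+1}$ under $\PP_{L_{k+1}}$ is within $2^{-k-1}\delta$ of the product of the law of $X\cap U_k$ under $\PP_{L_k}$ and the Bernoulli measure on $U_{k+1}\setminus U_k$.
\end{itemize}

\emph{The limit.} The set $U=\bigcup U_k$ accumulates only on $E$. Fix $y\in U$, and for large $k$ put $t_k=\|\chi_{V_k}P_k\delta_y\|$. We have $P'\delta_y=\iota P_k\delta_y$, and $\iota$ sends exactly half of the squared norm of a vector in $\ell^2(V_k)$ to $V_{k+1}$. Hence both $t_{k+1}$ and $\|\chi_{U_{k+1}}P_{k+1}\delta_y-\chi_{U_k}P_k\delta_y\|$ are at most $t_k/\sqrt2+2^{-k}$. So $\sum t_k<\infty$, and $\chi_{U_k}P_k\delta_y$ converges in $\ell^2(U)$ to some $K_y$. Moreover,
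\[
\langle K_y,K_x\rangle=\lim\langle P_k\delta_y,P_k\delta_x\rangle=\lim P_k(x,y)=K_y(x).
\]
Thus $K(x,y)=K_y(x)$ is the kernel of an orthogonal projection; let $H$ be its range. The real antisymmetric kernel $(x-y)K(x,y)$ has rank at most two, so $K$ is integrable.

For all $k\geq m$, the law of $X\cap U_m$ under $\PP_{L_k}$ is within $\delta$ of the Bernoulli measure. Letting $k\to\infty$ and then $m\to\infty$, we get the same bound for $\PP_H$. In particular $0<K(y,y)<1$, so $H$ is non-degenerate. Every point outside $E$ has a neighbourhood containing finitely many points of $U$. By Theorem \ref{local}, $H$ is a division subspace with $\Sigma\subset E$. If $\PP_H$ were rigid, an event of the form $\{\#_{\{y\}}=\Psi(X\setminus\{y\})\}$ would have probability $1$. Its Bernoulli probability is at most $1/2$, a contradiction.

\emph{The continuous example.} Write $H=g\cdot(\KK_\theta\circ b)$. The reproducing kernel $k_x\in\KK_\theta$ at the point $b(x)$ depends continuously on $x\in\R\setminus E$. Given $\varepsilon\in(0,1)$, choose disjoint open intervals $I_u\ni u$, $u\in U$, with closures in $\R\setminus E$ and lengths tending to zero, such that
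\[
\sum_{u\in U}|g(u)|^2\sup_{x\in I_u}\|k_x-k_u\|^2<\varepsilon^2 .
\]
Define $R,R_0:\KK_\theta\to L^2(\bigcup I_u,dx)$ by setting, for $x\in I_u$,
\[
RF(x)=|I_u|^{-1/2}g(u)F(b(x)),\qquad R_0F(x)=|I_u|^{-1/2}g(u)F(b(u)).
\]
Then $R_0$ is an isometry and $\|R-R_0\|_2<\varepsilon$. So $H'=R\KK_\theta$ is a reproducing kernel subspace. By \eqref{divmodel} it is a division subspace. Its singular set lies in $E$, since the intervals accumulate only on $E$ and the trace over each of them is finite.

Let $M\subset\KK_\theta$ be finite-dimensional. The densities of $\PP_{RM}$ and $\PP_{R_0M}$ are the squared moduli of two unit vectors, the exterior products of orthonormal bases. The modulus of their inner product is $\prod\cos\alpha_j$, where $\alpha_j$ are the principal angles between $RM$ and $R_0M$. Hence the distance between the two processes is at most
\[
\Bigl(1-\prod\cos^2\alpha_j\Bigr)^{1/2}\le\Bigl(\sum\sin^2\alpha_j\Bigr)^{1/2}=\|(I-P_{R_0M})P_{RM}\|_2\le\frac{\varepsilon}{1-\varepsilon}.
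\]
Letting $M$ increase to $\KK_\theta$ and using (F1), we get the same bound for $\PP_{H'}$ and $\PP_{R_0\KK_\theta}$. The latter process is obtained from $\PP_H$ by moving each particle $u$ to an independent uniform point of $I_u$. So $\PP_{H'}$ is within $\delta+\varepsilon/(1-\varepsilon)$ of a process in which the intervals are independent and each contains one particle or none with equal probabilities. For small $\varepsilon$ this distance is less than $1/2$, and rigidity fails as before.
\end{proof}

\end{document}
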